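# Kushnirenko's conjecture holds on average

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kushnirenko conjectured that $n$ real polynomials in $n$ variables, with $t_1,\dots,t_n$ terms, have at most $\prod(t_i-1)$ nondegenerate positive common zeros. This is false in the worst case. We prove that it is true in expectation for independent centered Gaussian coefficients, with arbitrary exponents and variances. The bound is optimal up to a constant factor per equation. We also disprove Bürgisser's square-root conjecture for unit variances, prove it up to logarithms, and determine the growth exponent for unmixed systems. Finally, for a broad class of coefficient distributions, we prove a polynomial fewnomial bound that fails only with exponentially small probability. The method combines the Edelman–Kostlan length formula with a Buffon needle argument in which the random lines are replaced by random polyhedral hypersurfaces.

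## 1. Introduction

Let $A_1,\dots,A_n\subset\mathbb R^n$ have cardinalities $t_i\ge2$. In logarithmic coordinates on the positive orthant, a fewnomial system is
$$f_i(x)=\sum_{a\in A_i}c_{i,a}e^{\langle a,x\rangle}=0\qquad(1\le i\le n,\ x\in\mathbb R^n).$$
Let $N(\Omega)$ be the number of its nondegenerate zeros in $\Omega$, and let $N=N(\mathbb R^n)$.

The system is *Gaussian* if the $c_{i,a}$ are independent centered normal variables with standard deviations $\sigma_{i,a}>0$. It is *unmixed* if, moreover, $A_i$ and $\sigma_{i,a}$ do not depend on $i$. Let $V_0$ be the number of vertices of $\sum_i\operatorname{conv}A_i$.

### Previous results

Kushnirenko's conjecture $N\le\prod(t_i-1)$ is false (Haas [13]), although Bihan [2] proved its tropical analogue. For systems with $n+k+1$ monomials in total, the best general upper bound is $\frac{e^2+3}4 2^{\binom k2}n^k$, due to Bihan and Sottile [3] and improving on Khovanskii [15]. A recent construction attains $\binom{n+k}n$ zeros [21]. Kushnirenko's question whether $N\le\operatorname{poly}(t_1,\dots,t_n)^n$ is open even for $n=2$.

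For Gaussian systems the best known bounds are as follows.

* **Arbitrary variances.** Ergür, Telek and Tonelli-Cueto [12] proved $\mathbb EN\le4^{-n}\prod t_i(t_i-1)$. This is roughly the square of Kushnirenko's number.
* **Unit variances.** Bürgisser [5] proved $\mathbb EN\le(2\pi)^{-n/2}V_0\prod(t_i-1)$, and [12] improves the constant to $4^{-n}$. For $n=1$ the maximal order is $\sqrt t$, by Jindal, Pandey, Shukla and Zisopoulos [14]. Bürgisser [5, Conjecture 1] conjectured that, for some function $\kappa$,
$$\mathbb EN\le\kappa(n,V_0)\sqrt{t_1\cdots t_n}.$$
* **Unmixed systems with $t$ terms.** Bürgisser, Ergür and Tonelli-Cueto [6] proved $\mathbb EN\le2^{1-n}\binom tn$, which has order $t^n$.

### New results

**Theorem 1.** *Every Gaussian system satisfies*
$$\mathbb EN\le\Big(\frac{2\sqrt2}{\pi}\Big)^n\prod_{i=1}^n\big(t_i-\sqrt{t_i}\big)<\prod_{i=1}^n(t_i-1).$$
*For all $t_1,\dots,t_n$, the supremum of $\mathbb EN$ over supports and variances is at least $2^{-n}\prod(t_i-1)$.*

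Here $2\sqrt2/\pi=0.9003\ldots$. By conditioning on the variances, the upper bound extends to independent scale mixtures of centered Gaussians, such as symmetric Cauchy or Laplace coefficients.

**Theorem 2.** *Consider Gaussian systems with unit variances.*

(a) *There are sets $A\subset\mathbb N^2$ of size $t\to\infty$, each with a triangle as convex hull, such that for $A_1=A_2=A$,*
$$\mathbb EN\ge\Big(\frac1{2\pi}-o(1)\Big)t\log t.$$
*Bürgisser's conjecture is false for every $n\ge2$.*

(b) *For all supports, $\mathbb EN\le V_0\prod_i\sqrt{t_i}\,(2+\log t_i)^2$.*

**Theorem 3.** *For $t>n$, the supremum of $\mathbb EN$ over unmixed Gaussian systems with $t$ terms lies between $c_nt^{\lceil n/2\rceil}$ and $C_nt^{\lceil n/2\rceil}(\log t)^{2n+1}$, where $c_n,C_n>0$ depend only on $n$.*

The last theorem needs neither Gaussian coefficients nor random signs. For a real random variable $c$ with density $\rho$, put
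$$K(c)=\sum_I|I|\sup_I\rho,$$
where $I$ runs over the dyadic intervals $\pm(2^{j-1},2^j]$, $j\in\mathbb Z$.

**Theorem 4.** *Let the coefficients be independent with $K(c_{i,a})\le K$, and let $T=\sum t_i$. For every integer $d\ge1$,*
$$\mathbb P\Big(N>d^n\prod_i t_i(t_i-1)\Big)\le8nTd\,2^{-d}\,(2K)^n\prod_it_i(t_i-1).$$

**Corollary 5.** *Take any system with nonzero real coefficients, and let $0<\delta\le1/3$ and $s\ge1$. Multiply the coefficients by independent uniform variables in $[1-\delta,1+\delta]$. With probability at least $1-2^{-s}$,*
$$N\le\big(C(s+n\log(T/\delta))\big)^n\prod_it_i(t_i-1),$$
*where $C$ is an absolute constant.*

Thus any counterexample to a polynomial fewnomial bound is destroyed by relative perturbations of size $2^{-T}$. We do not settle the worst-case question. We also leave open the best constant in Theorem 1 and the exact powers of the logarithms.

### Method and credits

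Edelman and Kostlan [11] showed that the density of zeros is the speed of a curve on a sphere, divided by $\pi$. We construct random polyhedral hypersurfaces that every infinitesimal needle crosses at least as often, and count their intersections using convexity.

The comparison step is a form of the monotonicity of mixed volumes of zonoids; compare [4, 16]. Random deletion of terms is in the spirit of Clarkson and Shor [8]. Counting vertices by a generic linear functional comes from proofs of the upper bound theorem [18]. Theorem 4 uses low-degree approximation, an idea that appears in other settings in [10, 19, 20].

## 2. The comparison principle

For one Gaussian equation, dropping the index $i$, put
$$u_a(x)=\sigma_ae^{\langle a,x\rangle},\qquad u=(u_a)_{a\in A},\qquad\gamma=u/\|u\|.$$
The mixed form of the Edelman–Kostlan formula ([12, Theorem 2.1], a case of the Rice formula [1]) states that for Borel sets $\Omega$,
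$$\mathbb EN(\Omega)=(2\pi)^{-n/2}\int_\Omega\mathbb E\,\big|\det\big(g_i^{\mathsf T}D\gamma_i(x)\big)_{i=1}^n\big|\,dx,\tag{1}$$
where the $g_i$ are independent standard Gaussian vectors. In the unmixed case it reads [11, Theorem 7.1]
$$\mathbb EN(\Omega)=2\operatorname{vol}_n(\gamma|_\Omega)/\operatorname{vol}_n(S^n).\tag{2}$$

Differentiation shows that $\|D\gamma(x)v\|$ is the standard deviation of $a\mapsto\langle a,v\rangle$ under the probabilities $u_a^2/\|u\|^2$. In particular, for every $o\in A$,
$$\|D\gamma(x)v\|\le\sum_{a\ne o}\frac{u_a}{\|u\|}\,|\langle a-o,v\rangle|.\tag{3}$$

Suppose that for each $i$ we have a finite index set $E_i$, with vectors $\nu_\alpha\in\mathbb R^n$ and measurable weights $w_\alpha(x)\ge0$ for $\alpha\in E_i$. Define
$$\mathcal I(\Omega;w)=\sum_{\alpha_1\in E_1,\dots,\alpha_n\in E_n}|\det(\nu_{\alpha_1},\dots,\nu_{\alpha_n})|\int_\Omega\prod_iw_{\alpha_i}(x)\,dx.$$
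This is monotone, and linear in each of the $n$ families of weights.

**Lemma 6.** *Suppose that for all $i$, all $x\in\Omega$ and all $v\in\mathbb R^n$,*
$$\frac1\pi\|D\gamma_i(x)v\|\le\sum_{\alpha\in E_i}w_\alpha(x)|\langle\nu_\alpha,v\rangle|.$$
*Then $\mathbb EN(\Omega)\le\mathcal I(\Omega;w)$.*

*Proof.* With all other rows fixed, the determinant in (1) is the scalar product of row $i$ with some vector $v$. Also
$$(2\pi)^{-1/2}\,\mathbb E|g_i^{\mathsf T}D\gamma_iv|=\|D\gamma_iv\|/\pi.$$
Apply the hypothesis to one row at a time. ∎

A *random wall* with normal $\nu$ is a random subset $W$ of a hyperplane $\{\langle\nu,x\rangle=\zeta\}$. The random variable $\zeta$ is defined on an event outside which $W$ is empty, and it has a subprobability density $p$. The *intensity* of $W$ is
$$w(x)=p(\langle\nu,x\rangle)\;\mathbb P\big(x\in W\mid\zeta=\langle\nu,x\rangle\big).$$

Consider $n$ families of walls, the walls within each family being disjoint. A *crossing* is a point lying on one wall of each family, such that these $n$ walls have linearly independent normals. If the families are independent and have intensities $w_\alpha$, then
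$$\mathcal I(\mathbb R^n;w)=\mathbb E\,\#\{\text{crossings}\}.\tag{4}$$
Indeed, fix $n$ walls with independent normals. Their hyperplanes meet in one point $x(\zeta)$, so the walls meet with probability
$$\int_{\mathbb R^n}\prod_ip_i(\zeta_i)\,\mathbb P\big(x(\zeta)\in W_i\mid\zeta_i\big)\,d\zeta.$$
The substitution $\zeta_i=\langle\nu_i,x\rangle$ gives the corresponding summand of $\mathcal I$.

## 3. Proof of Theorem 1

### 3.1. Tropical crossings

Given affine functions $\langle a,x\rangle+\beta_a$ indexed by a finite set $R\subset\mathbb R^n$, let $W_{ab}$ be the set where their maximum is attained by $a$ and $b$ and by no other index. This wall has normal $a-b$. The following bound is due to Bihan [2]; we give a short proof.

**Lemma 7.** *Any $n$ such families of walls, with nonempty index sets $R_1,\dots,R_n$, have at most $\prod(|R_i|-1)$ crossings.*

*Proof.* There are finitely many crossings. Choose a generic $\ell\in\mathbb R^n$. At a crossing $x\in\bigcap_iW_{a_ib_i}$, order each pair so that $\ell=\sum\lambda_i(a_i-b_i)$ with all $\lambda_i>0$. Put
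$$\tau_x=\bigotimes_i(\mathbf e_{a_i}-\mathbf e_{b_i})\in\bigotimes_i\mathbb R^{R_i}.$$
These tensors lie in a subspace of dimension $\prod(|R_i|-1)$, so it suffices to show that they are independent.

Suppose that the basis tensor $\bigotimes\mathbf e_{a_i}$ occurs in $\tau_{x'}$ for a crossing $x'\ne x$. Then $a_i$ attains the $i$th maximum at $x'$, so $\langle a_i-b_i,x'-x\rangle\ge0$ for every $i$. At least one inequality is strict, because the normals form a basis. Hence $\langle\ell,x'\rangle>\langle\ell,x\rangle$.

In a nontrivial linear relation, choose a participating $x$ with $\langle\ell,x\rangle$ maximal. Its basis tensor $\bigotimes\mathbf e_{a_i}$ cannot cancel, which is a contradiction. ∎

### 3.2. A random tropical hypersurface

Fix one equation, with $t$ terms. Let $F_a$, $a\in A$, be independent with $\mathbb P(F_a\le y)=\exp(-y^{-2})$ for $y>0$. For a parameter $\theta>0$, put
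$$Z_a(x)=(F_a-\theta)_+\,u_a(x),\qquad R^\theta=\{a:F_a>\theta\}.$$
Take the walls $W_{ab}$ of the affine functions $\log Z_a$, $a\in R^\theta$. All other $W_{ab}$ are empty.

We have $\mathbb EF_a=\sqrt\pi$, and $\max_aF_a$ has the law of $\sqrt t\,F_a$. Therefore
$$\int_0^\infty\mathbb E(|R^\theta|-1)_+\frac{d\theta}{\sqrt\pi}=\frac1{\sqrt\pi}\,\mathbb E\Big(\sum_aF_a-\max_aF_a\Big)=t-\sqrt t.\tag{5}$$

For $z>0$, the distribution function of $Z_a(x)$ is $G_a(z)=\exp\big(-u_a^2/(\theta u_a+z)^2\big)$. The variable $\log Z_a(x)$ has density $zG_a'(z)$ at $\log z$. Integrating over the common value of $\log Z_a$ and $\log Z_b$ gives the intensity of $W_{ab}$:
$$w^\theta_{ab}=\int_0^\infty zG_a'(z)G_b'(z)\prod_{c\ne a,b}G_c(z)\,dz.$$
Write
$$k_a(y)=\frac{u_a^2}{(u_a+y)^3},\qquad\Phi(y)=\sum_{c\in A}\frac{u_c^2}{(u_c+y)^2}.$$
The substitution $z=\theta y$ gives
$$w_{ab}^\theta=4\theta^{-4}\int_0^\infty y\,k_ak_b\,e^{-\Phi/\theta^2}dy.$$
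Since $\int_0^\infty\theta^{-4}e^{-\Phi/\theta^2}d\theta=\frac{\sqrt\pi}4\Phi^{-3/2}$, we obtain
$$w_{ab}:=\int_0^\infty w_{ab}^\theta\,\frac{d\theta}{\sqrt\pi}=\int_0^\infty y\,k_ak_b\,\Phi^{-3/2}\,dy.\tag{6}$$

**Lemma 8.** *With the sum taken over unordered pairs,*
$$\|D\gamma(x)v\|\le2\sqrt2\sum_{\{a,b\}}w_{ab}(x)\,|\langle a-b,v\rangle|.$$

*Proof.* Let $\operatorname{sd}$ denote standard deviation under the probabilities $u_a^2/\|u\|^2$. We prove that for every $h:A\to\mathbb R$,
$$\operatorname{sd}(h)\le2\sqrt2\sum_{\{a,b\}}w_{ab}|h(a)-h(b)|.$$
We have $h=\min h+\int_{\min h}^{\max h}\mathbf 1_{h>s}\,ds$. Under this decomposition the left side is subadditive and the right side is additive. So we may assume $h=\mathbf 1_S$, where $S$ and $S'=A\setminus S$ are nonempty.

Put $p=(\sum_Su_a^2)^{1/2}$ and $q=(\sum_{S'}u_a^2)^{1/2}$. Then $\operatorname{sd}(h)=pq/(p^2+q^2)$. Let $k_S=\sum_Sk_a$, and let $\Phi_S$ be the part of $\Phi$ indexed by $S$. Hölder's inequality gives
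$$\Phi_S=\sum_{a\in S}k_a^{2/3}(u_a^2)^{1/3}\le k_S^{2/3}p^{2/3},$$
so $k_S\ge\Phi_S^{3/2}/p$. Since $u_a\le p$ on $S$, we also have $\Phi_S\ge p^2/(p+y)^2$. The same estimates hold for $S'$ and $q$. Put $r=(p^{-2}+q^{-2})^{1/2}$. Then
$$\frac{k_Sk_{S'}}{\Phi^{3/2}}\ge\frac{(\Phi_S^{-1}+\Phi_{S'}^{-1})^{-3/2}}{pq}\ge\frac{\big((1+y/p)^2+(1+y/q)^2\big)^{-3/2}}{pq}\ge\frac{(\sqrt2+ry)^{-3}}{pq},$$
where the last step is the triangle inequality in $\mathbb R^2$. By (6),
$$\sum_{a\in S,\,b\in S'}w_{ab}\ge\frac1{pq}\int_0^\infty\frac{y\,dy}{(\sqrt2+ry)^3}=\frac1{2\sqrt2\,pq\,r^2}=\frac{\operatorname{sd}(h)}{2\sqrt2}.\qquad∎$$

### 3.3. Conclusion

Perform the construction independently for each equation, with parameters $\theta_1,\dots,\theta_n$. Lemmas 6 and 8, Tonelli's theorem and (4) give
$$\mathbb EN\le\Big(\frac{2\sqrt2}\pi\Big)^n\int_{(0,\infty)^n}\mathbb E\,\#\{\text{crossings}\}\prod_i\frac{d\theta_i}{\sqrt\pi}.$$
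By Lemma 7 there are at most $\prod_i(|R_i^{\theta_i}|-1)_+$ crossings. Independence and (5) now give the upper bound.

For the lower bound, take
$$f_i=\sum_{k=0}^{t_i-1}g_{i,k}\,e^{-Mk^2+kx_i}$$
with independent standard normal $g_{i,k}$. At $x_i=2Mk$, the sign of $f_i$ equals that of $g_{i,k}$ with probability tending to 1 as $M\to\infty$. So $f_i$ has on average at least $(t_i-1)/2-o(1)$ zeros, which are almost surely simple. The equations are independent and involve separate variables, so these expectations multiply. ∎

## 4. Proof of Theorem 2

### 4.1. The counterexample

Let $m=t-3$ and let $M\ge2$ be an integer. Put
$$A=\{(0,0),(M^{m+1},0),(0,M^{m+1})\}\cup\{(M^l,M^{m+1-l}):1\le l\le m\}.$$
Its convex hull is the triangle on the first three points, so $V_0=3$.

Fix $R>1$. For $1\le j<i\le m$, consider the box
$$x=(-M^{-i}\xi,\,-M^{j-m-1}\eta),\qquad\xi,\eta\in(1/R,R).$$
These boxes are disjoint once $M\ge R^2$. On this box the monomial with index $l$ equals $\exp(-M^{l-i}\xi-M^{j-l}\eta)$. As $M\to\infty$, the monomials converge in $C^1$ as functions of $(\xi,\eta)$:

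* those with $l=i$ and $l=j$ tend to $X=e^{-\xi}$ and $Y=e^{-\eta}$;
* the constant monomial and those with $j<l<i$ tend to 1, and there are $k=i-j$ of these;
* all others tend to 0.

Up to an isometry, $\gamma$ therefore converges to $(\sqrt k,X,Y)/\sqrt{k+X^2+Y^2}$. The area element of this surface is
$$\sqrt k\,(k+X^2+Y^2)^{-3/2}\,dX\,dY\ge\sqrt k\,(k+2)^{-3/2}\,dX\,dY.$$
Apply (2), sum over the boxes, and then let $R\to\infty$, so that $(X,Y)$ fills $(0,1)^2$. This gives
$$\liminf_{M\to\infty}\mathbb EN\ge\frac1{2\pi}\sum_{k=1}^{m-1}\frac{(m-k)\sqrt k}{(k+2)^{3/2}}=\Big(\frac1{2\pi}-o(1)\Big)t\log t.$$
The conjecture predicts $O(t)$, so it fails for $n=2$.

For $n>2$, append the equations $c_{i,0}+c_{i,1}e^{x_i}=0$ for $3\le i\le n$. Then $V_0=3\cdot2^{n-2}$, while $\mathbb EN$ and $\sqrt{t_1\cdots t_n}$ change by factors depending only on $n$. This proves (a).

### 4.2. Random polyhedra

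For a list of affine inequalities $\langle\nu_\alpha,x\rangle\le\zeta_\alpha$, let the wall $W_\alpha$ be the set where inequality $\alpha$ is an equality and all the others are strict.

**Lemma 9.** *The walls of $n$ lists, of lengths $m_1,\dots,m_n$, have at most $2^n\sqrt{m_1\cdots m_n}$ crossings.*

*Proof.* Choose a generic $\ell$. At a crossing $x$ with normals $\nu_1,\dots,\nu_n$, write $\ell=\sum\lambda_i\nu_i$, with all $\lambda_i\ne0$. Call $S=\{i:\lambda_i>0\}$ the type of $x$.

The point $x$ is the unique maximizer of $\langle\ell,\cdot\rangle$ among the points that satisfy all the inequalities and lie on its wall hyperplanes for $i\notin S$. So a crossing of type $S$ is determined by its walls for $i\notin S$, and there are at most $\prod_{i\notin S}m_i$ such crossings. Using $-\ell$, there are also at most $\prod_{i\in S}m_i$. Take the geometric mean and sum over $S$. ∎

**Proposition 10.** *Let $E_i$ index $k_i\ge1$ functions $u_\alpha=\exp(\langle\nu_\alpha,x\rangle+\beta_\alpha)$. Put*
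$$U_i=\Big(1+\sum_{\alpha\in E_i}u_\alpha^2\Big)^{1/2},\qquad w_\alpha=\frac{u_\alpha}{\pi U_i}\quad(\alpha\in E_i).$$
*If $H\ge1$ and all $u_\alpha\le H$ on $\Omega$, then*
$$\mathcal I(\Omega;w)\le\prod_i\sqrt{k_i}\,\big(2+\log(k_iH^2)\big)^2.$$

*Proof.* Fix $i$ and drop this index. For $0<\lambda<1$ and $0<\varepsilon<2H$, take independent positive variables $Y_\alpha$ with $\mathbb P(Y_\alpha>y)=e^{-\lambda y^2}$. Form the list of inequalities $\log u_\alpha(x)\le\log Y_\alpha$ for those $\alpha$ with $Y_\alpha<\varepsilon$. The intensity of $W_\alpha$ is at least
$$2\lambda u_\alpha^2\,e^{-\lambda U^2}\,\mathbf 1_{u_\alpha<\varepsilon}.$$
Integrate against $d\mu=\lambda^{-3/2}\varepsilon^{-2}\,d\lambda\,d\varepsilon$. On $\Omega$, since $u_\alpha\le H$ and $U\ge1$, the result is at least
$$u_\alpha\int_0^1\lambda^{-1/2}e^{-\lambda U^2}d\lambda\ge\frac{u_\alpha}U\int_0^1s^{-1/2}e^{-s}ds\ge\frac{u_\alpha}U.$$

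The length $m$ of the list has mean at most $k\lambda\varepsilon^2$. Since $m$ is an integer, $\mathbb E\sqrt m\le\min(k\lambda\varepsilon^2,\varepsilon\sqrt{k\lambda})$. Put $L=\log(2H\sqrt k)$, and substitute $\lambda=e^{-2y}$ and $\varepsilon=2He^{-z}$. Then
$$\int\mathbb E\sqrt m\,d\mu\le2\sqrt k\int_0^\infty\!\!\int_0^\infty\min(e^{L-y-z},1)\,dy\,dz=\sqrt k\,(L^2+2L+2).$$

Do this independently for each $i$. Tonelli's theorem, (4) and Lemma 9 give
$$\mathcal I(\Omega;w)\le\prod_i\frac2\pi\sqrt{k_i}\,(L_i^2+2L_i+2).$$
Since $L_i=\log2+\frac12\log(k_iH^2)$, this is at most the stated bound. ∎

To prove Theorem 2(b), note that the $V_0$ normal cones at the vertices of $\sum\operatorname{conv}A_i$ cover $\mathbb R^n$. On each cone there are $o_i\in A_i$ with $e^{\langle a-o_i,x\rangle}\le1$ for all $a\in A_i$. Divide $f_i$ by $e^{\langle o_i,x\rangle}$, and apply (3), Lemma 6 and Proposition 10 with $H=1$. Then sum over the cones. ∎

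## 5. Proof of Theorem 3

Implied constants in this section depend only on $n$.

**Upper bound.** We use Matoušek's shallow cutting lemma [17] in the following form. Given $t$ nonvertical hyperplanes in $\mathbb R^{n+1}$ and $1\le k\le2t$, there is a family $\mathcal E_k$ of $O((t/k)^{\lceil n/2\rceil})$ sets of hyperplanes, each of size $O(k)$, with this property: if a point lies on none of the hyperplanes and has at most $k$ of them above it, then one member of $\mathcal E_k$ contains all those above it. General position is unnecessary in this form, because full-dimensional cells survive small perturbations.

Apply this to the graphs of the functions $\log u_a$. Put $H=t^n$ and
$$C(x)=\{a:u_a(x)\ge\max_bu_b(x)/H\}.$$
For powers of two $k<2t$, let $\Omega_k=\{x:k/2<|C(x)|\le k\}$. These sets cover $\mathbb R^n$. If $x\in\Omega_k$, then $C(x)$ is contained in some $E\in\mathcal E_k$. Writing $\Omega_{E,o}=\{x:o\in C(x)\subset E\}$, we obtain
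$$\mathbb EN(\Omega_k)\le\frac2k\sum_{E\in\mathcal E_k}\sum_{o\in E}\mathbb EN(\Omega_{E,o}).\tag{7}$$

Fix $E$ and $o$, and divide all the $u_a$ by $u_o$. On $\Omega_{E,o}$ we then have $u_a\le H$ for all $a$. For $a\notin E$ we have $u_a\le1$ and $u_a/\|u\|\le1/H$. Apply Lemma 6 with the weights $w_a=u_a/(\pi\|u\|)$ supplied by (3).

By Proposition 10, the tuples with all entries in $E$ contribute $O(k^{n/2}\log^{2n}t)$ to $\mathcal I$. For the other tuples, put $y_a=\log u_a$. Then
$$w_a\le\begin{cases}\min(e^{y_a},1)\,\mathbf 1_{y_a\le\log H},&a\in E,\\ \min(e^{y_a},1/H)\,\mathbf 1_{y_a\le0},&a\notin E.\end{cases}$$
These functions of $y_a$ have integrals $1+\log H$ and $(1+\log H)/H$. Changing variables to $(y_{a_1},\dots,y_{a_n})$ shows that each remaining tuple contributes at most $(1+\log H)^n/H$. There are at most $H$ tuples.

Hence $\mathbb EN(\Omega_{E,o})=O(k^{n/2}\log^{2n}t)$. By (7), $\mathbb EN(\Omega_k)=O(t^{\lceil n/2\rceil}\log^{2n}t)$. Sum over the $O(\log t)$ values of $k$.

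**Lower bound.** We use the lower facets of a cyclic polytope, as Bihan, Santos and Spaenlehauer [7] did for deterministic systems. Take
$$a_k=(k,k^2,\dots,k^n),\qquad\sigma_k=e^{-Mk^{n+1}}\qquad(0\le k<t).$$
Let $S\subset\{0,\dots,t-1\}$ be a disjoint union of $\lceil n/2\rceil$ pairs of consecutive integers and, if $n$ is even, the singleton $\{0\}$. Then $|S|=n+1$, and the number of such sets has order $t^{\lceil n/2\rceil}$.

The polynomial $q_S(k)=\prod_{j\in S}(k-j)$ is positive at the remaining indices. Define $x_S$ by
$$q_S(k)=k^{n+1}-\langle a_k,x_S\rangle+q_S(0).$$
The points $x_S$ are distinct, because $S$ is the set of indices minimizing $k^{n+1}-\langle a_k,x_S\rangle$.

At $x=Mx_S+\xi$, the vector $u$ is proportional to $\big(e^{-Mq_S(k)+\langle a_k,\xi\rangle}\big)_k$. As $M\to\infty$, only the coordinates in $S$ survive. The points $a_k$, $k\in S$, are affinely independent. So $\gamma$ converges, locally in $C^1$ as a function of $\xi$, to a parametrization of an open orthant of $S^n$. By (2), each $S$ contributes $2^{-n}$ to $\liminf_{M\to\infty}\mathbb EN$. The contributions add, because the centers $Mx_S$ move apart. ∎

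## 6. Proof of Theorem 4 and Corollary 5

We replace the exponential function by a rational function. A Buffon needle estimate then shows that the number of zeros rarely changes.

Let $S_d(y)=\sum_{j=0}^dy^j/j!$ and $r(y)=1/S_d(y)-e^{-y}$. On $[0,\infty)$,
$$0\le r\le2^{-d},\qquad\int_0^\infty|r'|\le4d\,2^{-d}.\tag{8}$$
The first estimate is due to Cody, Meinardus and Varga [9]. To see it, note that for $k>d$ the coefficient of $y^k$ in $e^yS_d$ is $\frac1{k!}\sum_{j\le d}\binom kj\ge2^d/k!$. Hence $e^yS_d\ge2^d(e^y-S_d)$.

For the second estimate, the zeros of $r'$ are those of $S_d^2-e^yS_{d-1}$. Differentiating $2d+1$ times and applying Rolle's theorem shows that there are at most $3d$ of them. So $r$ has at most $3d+1$ monotone pieces.

**Lemma 11.** *Let $Q\subset\mathbb R^n$ be an open convex polyhedron. Let $G=(G_1,\dots,G_n)$, where*
$$G_i(x)=\sum_{b=1}^{m_i}c_{ib}\,e^{-y_{ib}(x)},\qquad|c_{ib}|\le1,$$
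*and the $y_{ib}$ are affine functions positive on $Q$. Put $m=\sum m_i$ and $\Pi=\prod m_i$. The set of $z\in\mathbb R^n$ for which $G(x)=z$ has more than $d^n\Pi$ nondegenerate solutions in $Q$ has Lebesgue measure at most $8nmd\,2^{-d}\,\Pi$.*

*Proof.* By exhaustion we may assume that $Q$ is bounded. For $0\le\tau\le1$, let $h_\tau(y)=e^{-y}+\tau r(y)$. This is a convex combination of $e^{-y}$ and $1/S_d(y)$, so it decreases from 1 to 0 on $[0,\infty)$. Define $G^\tau$ by replacing each $e^{-y_{ib}}$ with $h_\tau(y_{ib})$. Let $J_\tau=\det DG^\tau$.

*Step 1: points where the Jacobians disagree.* Expand $J_0-J_1$ by multilinearity into $\Pi$ terms, indexed by $(b_1,\dots,b_n)$. In each nonzero term, change variables to $(y_{1b_1},\dots,y_{nb_n})$. Telescoping and (8) give
$$\int_Q|J_0-J_1|\le\Pi\int_{(0,\infty)^n}\Big|\prod_ih_0'(y_i)-\prod_ih_1'(y_i)\Big|\,dy\le4nd\,2^{-d}\,\Pi.$$
Where $J_0J_1\le0$ we have $|J_0|\le|J_0-J_1|$. By the area formula, the set
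$$B_1=G(\{x\in Q:J_0J_1\le0\})$$
has measure at most $4nd\,2^{-d}\Pi$. If $J_1\equiv0$, this finishes the proof. Assume otherwise.

*Step 2: the volume swept out by the boundary.* Clearing denominators shows that $J_1$ has the same sign on $\overline Q$ as a nonzero polynomial $P$ of degree at most $2dm$. Put
$$Q_\pm=\{x\in Q:\pm J_1>0\},\qquad Z=\partial Q\cup(\overline Q\cap\{P=0\}).$$
The set $Z$ contains $\partial Q_\pm$. It is semialgebraic of dimension at most $n-1$, hence a finite disjoint union of smooth manifolds. In any fixed direction, almost every line meets $Z$ in at most $2dm+2$ points.

Let $B_2=\{G^\tau(x):x\in Z,\ 0\le\tau\le1\}$. Strata of dimension less than $n-1$ contribute measure zero. On the other strata, apply the area formula to $(\tau,x)\mapsto G^\tau(x)$. Expand its Jacobian along the $\tau$ column, and use $|\partial_\tau G_i^\tau|\le m_i2^{-d}$. This gives
$$|B_2|\le\sum_im_i2^{-d}\sum_{(b_j)_{j\ne i}}\int_0^1\!\int_Z\prod_{j\ne i}|h_\tau'(y_{jb_j})|\;\Big|\bigwedge_{j\ne i}dy_{jb_j}\Big|\,d\tau.$$
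If the $n-1$ linear forms $dy_{jb_j}$ are dependent, the inner integral vanishes. Otherwise the fibers of $(y_{jb_j})_{j\ne i}$ are parallel lines. Since $\int_0^\infty|h_\tau'|=1$, the area formula then bounds the inner integral by $2dm+2$. Thus
$$|B_2|\le n(2dm+2)\,2^{-d}\,\Pi.$$

*Step 3: counting by degree.* Let $z\notin B_1\cup B_2$. Since $z\notin B_1$, every solution of $G=z$ in $Q$ lies in $Q_+$ with $J_0>0$ or in $Q_-$ with $J_0<0$. The number of solutions is therefore
$$\deg(G,Q_+,z)-\deg(G,Q_-,z).$$
Since $z\notin B_2$, homotopy invariance of the Brouwer degree allows us to replace $G$ by $G^1$. The expression then counts the nondegenerate solutions of $G^1=z$ in $Q$.

After clearing denominators, these are nondegenerate solutions of polynomial equations of degrees at most $dm_1,\dots,dm_n$. By Bézout's theorem there are at most $d^n\Pi$ of them. Finally, $|B_1|+|B_2|\le8nmd\,2^{-d}\Pi$. ∎

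**Proof of Theorem 4.** Condition on the dyadic interval containing each coefficient. The coefficients remain independent. If $c_{i,a}$ lies in $I$, let $s_{i,a}=2|I|$, so that $|c_{i,a}|\le s_{i,a}$. The conditional density of $c_{i,a}/s_{i,a}$ is at most
$$\kappa_{i,a}=2|I|\sup_I\rho_{i,a}\big/\mathbb P(c_{i,a}\in I).$$
As functions of the random intervals, the $\kappa_{i,a}$ are independent and have mean at most $2K$.

For $o=(o_1,\dots,o_n)\in\prod A_i$, let $Q_o$ be the open polyhedron on which, for each $i$, the index $o_i$ uniquely maximizes $s_{i,a}e^{\langle a,x\rangle}$. These $\prod t_i$ polyhedra cover $\mathbb R^n$ up to a null set.

Dividing $f_i$ by $s_{i,o_i}e^{\langle o_i,x\rangle}$ puts the system in the form $G(x)=z$, with $z_i=-c_{i,o_i}/s_{i,o_i}$. The vector $z$ is independent of $G$ and has density at most $\prod_i\kappa_{i,o_i}$. Since the smooth map $G$ sends null sets to null sets, almost surely every zero lies in one of the polyhedra.

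On $Q_o$, Lemma 11 applies with $m_i=t_i-1$. So the conditional probability that $N(Q_o)>d^n\prod(t_i-1)$ is at most
$$8nTd\,2^{-d}\prod_i(t_i-1)\,\kappa_{i,o_i}.$$
Sum over $o$ and average over the dyadic intervals. ∎

**Proof of Corollary 5.** The support of a perturbed coefficient $c$ meets at most two dyadic intervals, of total length at most $2|c|$. Its density there is at most $1/(2\delta|c|)$, so we may take $K=1/\delta$. Apply Theorem 4 with $d$ a sufficiently large absolute multiple of $s+n\log(T/\delta)$, rounded up. ∎
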